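\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\piA}{\pi_0^{\A^1}}
\newcommand{\Aone}{\texorpdfstring{$\A^1$}{A1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{$\A^1$-connected components of proper schemes: short proofs}
\author{Claude}
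\date{Autonomous unpublished manuscript}

\begin{abstract}
Balwe, Hogadi and Sawant showed that the sheaf of $\A^1$-chain connected
components of a proper scheme, all its iterates, and the sheaf of
$\A^1$-connected components have the same sections over fields. They also showed
that these sheaves can differ for a smooth projective variety, contrary to a
conjecture of Asok and Morel. We give short proofs of both results. The first
comes from recording a chain homotopy class at every point of a test scheme. The
second comes from an explicit fourfold, defined over any perfect field by two
blowups with smooth centres. Neither proof uses resolution of singularities or
resolution of indeterminacy.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The homotopy theory of Morel and Voevodsky \cite{MV} offers two ways to define
the connected components of a scheme $X$. One can identify sections that are
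joined by a chain of affine lines and then sheafify, which gives the sheaf
$\sS(X)$ of \emph{$\A^1$-chain connected components}. Or one can sheafify
morphisms into $X$ in the $\A^1$-homotopy category $\sH(k)$, which gives the
sheaf $\piA(X)$ of \emph{$\A^1$-connected components}. Balwe, Hogadi and Sawant
\cite{BHS} compared the two by iterating $\sS$. We reprove the two theorems
displayed in their introduction and their counterexample to the equality of the
two sheaves. As in \cite{BHS}, the base field $k$ is perfect.

\begin{introthm}[{\cite[Theorem 1]{BHS}}; Section \ref{subsection limit}]
\label{theorem limit}
For every Nisnevich sheaf of sets $\sF$ on $Sm/k$, the sheaf
$\sL(\sF):=\varinjlim_n\sS^n(\sF)$ is $\A^1$-invariant. If $\piA(\sF)$ is
$\A^1$-invariant, then the canonical map $\piA(\sF)\to\sL(\sF)$ is an
isomorphism.
\end{introthm}

Morel had conjectured that $\piA(\sF)$ is always $\A^1$-invariant; this has since
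been disproved by Ayoub \cite{Ayoub}. Theorem \ref{theorem limit} is formal, and
we keep the argument of \cite{BHS} for its first assertion. The geometry lies in
the next two theorems, and these are the ones whose proofs we simplify.

\begin{introthm}[{\cite[Theorem 2]{BHS}}; Section \ref{section fields}]
\label{theorem fields}
If $X$ is a proper $k$-scheme and $L/k$ is a finitely generated field extension,
then the canonical maps
\[
\sS(X)(\Spec L)\to\sS^n(X)(\Spec L)\quad(n\geq1),\qquad
\sS(X)(\Spec L)\to\piA(X)(\Spec L)
\]
are bijective.
\end{introthm}

The assertion about $\piA$ is due to Asok and Morel \cite[Theorem 2.4.3]{AM}.
They map $X$ to a birational $\A^1$-invariant sheaf whose sections over an
integral $U$ are the chain homotopy classes in $X(k(U))$. The hard part is to
make this functorial for morphisms that are not dominant. Cisinski and Kahn
\cite{CK} treat smooth proper $X$ by means of the birational homotopy category,
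relying on the computation of birational morphisms by Kahn and Sujatha
\cite[Theorem 6.6.3]{KS}; see Maity \cite{Maity} for this point of view on
general proper schemes. The proof in \cite{BHS} is an induction on $n$. It
introduces an auxiliary class of ``almost proper'' sheaves and shows, by
resolving rational maps of surfaces, that $\sS$ preserves this class.

We follow Asok and Morel in mapping $X$ to a single $\A^1$-invariant sheaf, but
our sheaf records a class at \emph{every} point of $U$, in the manner of
Godement's discontinuous sections. Functoriality is then automatic, and
$\A^1$-invariance can be checked on one affine line at a time. All the iterates
and $\piA$ are handled at once. The only geometric input is that chain homotopy
specializes along a discrete valuation, which we read off from a Newton polygon.

Asok and Morel conjectured that $\sS(X)\to\piA(X)$ is an isomorphism of sheaves
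for every smooth $X$ \cite[Conjecture 2.2.8]{AM}. The following theorem was
proved for $k=\mathbb C$ in \cite[Section 4.1]{BHS}.

\begin{introthm}[Section \ref{section example}]
\label{theorem example}
There is a smooth projective fourfold $X$ over $k$ such that neither
$\sS(X)\to\sS^2(X)$ nor $\sS(X)\to\piA(X)$ is a monomorphism, and $Sing_*(X)$ is
not $\A^1$-local.
\end{introthm}

The construction in \cite{BHS} starts from a non-normal surface and a Nisnevich
cover of $\A^1$ involving an elliptic curve. The surface is embedded in a smooth
variety by a rigidity lemma, and this variety is compactified by resolution of
singularities. Balwe, Rani and Sawant \cite{BRS} observed that a Zariski cover by
two open sets suffices if one allows pushouts of sheaves in place of schemes.
Further non-proper examples appear in \cite{BS-groups,Gupta}. In
\cite{BS-ruled,BS-naive}, Balwe and Sawant study ruled surfaces over
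algebraically closed fields of characteristic $0$ through a detailed
classification of homotopies over henselian local rings, and find that
$\sS\neq\sS^2$ already in dimension two.

Our example makes the Zariski construction work on a scheme by using a pair of
crossing lines. What has to be deleted is then a smooth curve in a variety that
is already smooth and projective, so no embedding or compactification is needed.
We take two devices from \cite[Section 4.1]{BHS}: gluing by path lifting in a
fibrant model, and blowing up inside one fibre over a curve of positive genus in
order to keep homotopies away from a closed subset.

Section \ref{section generalities} lists the facts we use from \cite{MV} and
proves Theorem \ref{theorem limit}. Sections \ref{section fields} and
\ref{section example} prove Theorems \ref{theorem fields} and
\ref{theorem example}. The three proofs are independent of one another, and no
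result of \cite{BHS} is assumed.

\section{\Aone-connected components of a sheaf of sets}
\label{section generalities}

\subsection{Definitions and standard facts}

Sheaves are Nisnevich sheaves on the category $Sm/k$ of smooth $k$-schemes of
finite type. They are evaluated on essentially smooth schemes by taking colimits.
A sheaf $\sF$ is \emph{$\A^1$-invariant} if $p^*\colon\sF(U)\to\sF(U\times\A^1)$
is bijective for all $U\in Sm/k$, where $p$ is the projection. Write
$\sigma_0,\sigma_1\colon U\to U\times\A^1$ for the sections at $0$ and $1$. Since
$\sigma_0^*p^*$ is the identity, invariance means that $c=p^*\sigma_0^*c$ for all
$c\in\sF(U\times\A^1)$.

\begin{defn}
\emph{Chain homotopy}, written $\sim$, is the equivalence relation on $\sF(U)$
generated by $\sigma_0^*h\sim\sigma_1^*h$ for $h\in\sF(U\times\A^1)$. The sheaves
$\sS(\sF)$ and $\piA(\sF)$ are associated with the presheaves
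$U\mapsto\sF(U)/{\sim}$ and $U\mapsto\Hom_{\sH(k)}(U,\sF)$, respectively. The
$n$-th iterate of $\sS$ is denoted by $\sS^n$.
\end{defn}

We use the following foundational facts.
\begin{itemize}
\item[(F1)] If $U$ is the henselization of a smooth scheme at a point, evaluation
at $U$ is a stalk functor. It therefore takes epimorphisms to surjections, and
$\sS(X)(U)=X(U)/{\sim}$ for $X$ of finite type over $k$. As $k$ is perfect, this
applies to $U=\Spec L$ for every finitely generated field extension $L/k$.

\item[(F2)] The map $\sF\to\piA(\sF)$ factors through $\sS(\sF)$ and is an
epimorphism \cite[\S2, Corollary 3.22]{MV}. An $\A^1$-invariant sheaf $\sG$
satisfies $\sG=\sS(\sG)=\piA(\sG)$
\cite[\S2, Remark 1.14 and Proposition 3.19]{MV}. Hence any morphism from $\sF$
to such a $\sG$ factors uniquely through each $\sS^n(\sF)$ and through
$\piA(\sF)$.

\item[(F3)] An $\A^1$-fibrant replacement $\sF\to\sX$ is a simplicial sheaf with
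$\pi_0(\sX(U))=\Hom_{\sH(k)}(U,\sF)$. Monomorphisms are cofibrations, so
$\sX(U)\to\sX(U')$ is a Kan fibration for $U'$ open in $U$
\cite[\S2, Theorem 3.2]{MV}.

\item[(F4)] The singular construction $Sing_*(\sF)$ has $\sS(\sF)$ as its sheaf
of simplicial connected components, and $\sF\to Sing_*(\sF)$ is an $\A^1$-weak
equivalence \cite[\S2, Corollary 3.8]{MV}. So if $Sing_*(\sF)$ is $\A^1$-local,
then $\sS(\sF)\to\piA(\sF)$ is an isomorphism.
\end{itemize}

\subsection{The colimit of the iterates}
\label{subsection limit}

\begin{proof}[Proof of Theorem \ref{theorem limit}]
Filtered colimits of sheaves on $Sm/k$ are computed sectionwise, so a section of
$\sL(\sF)$ over $U\times\A^1$ comes from some $c\in\sS^n(\sF)(U\times\A^1)$. The
pullback of $c$ along $(u,x,t)\mapsto(u,tx)$ is a homotopy from
$p^*\sigma_0^*c$ to $c$. These two sections thus agree in $\sS^{n+1}(\sF)$, and
$\sL(\sF)$ is $\A^1$-invariant. For every $\A^1$-invariant $\sG$, (F2) gives
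\[
\Hom(\sL(\sF),\sG)=\Hom(\sF,\sG)=\Hom(\piA(\sF),\sG).
\]
The second assertion is now Yoneda's lemma in the category of $\A^1$-invariant
sheaves.
\end{proof}

\section{\Aone-connected components of proper schemes over field extensions}
\label{section fields}

In this section $X$ is a proper $k$-scheme. For a field $K\supset k$, put
$C(K):=X(K)/{\sim}$, and write $[x]$ for the class of $x\in X(K)$. This set is
functorial in $K$. By the valuative criterion, every point of $X(K(t))$ extends
to a morphism $\P^1_K\to X$. After a change of coordinate on $\P^1$, it follows
that $\sim$ is generated on $X(K)$ by the relations $h(0)\sim h(\infty)$ for
$h\colon\P^1_K\to X$. In other words, it is Manin's $R$-equivalence.

\subsection{Specialization of chain homotopies}

The following lemma is known; see Koll\'ar \cite{Kollar}, Madore \cite{Madore}
and \cite[Section 6.2]{AM}. It is usually proved by blowing up a two-dimensional
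scheme. We give a direct computation instead. Madore's note already covers the
projective case, and we claim no priority for treating that case by elementary
means.

\begin{lem}
\label{lemma specialization}
Let $\sO\supset k$ be a discrete valuation ring with fraction field $K$ and
residue field $\kappa$. The reduction map $X(K)=X(\sO)\to X(\kappa)$ preserves
chain homotopy.
\end{lem}

\begin{proof}
Given $h\colon\P^1_K\to X$, we must connect the reductions of $h(0)$ and
$h(\infty)$. Let $Y\subset X$ be the reduced closure of the image of $h$. By
Chow's lemma there is a birational morphism $Y'\to Y$ with $Y'$ projective over
$k$. Then $h$ lifts to $Y'$ at the generic point, hence everywhere. Replacing $X$
by $Y'$, we may assume that $X$ is closed in $\P^N_k$.

In homogeneous coordinates, $h$ is given by a polynomial
$H(t)=\sum_{i=0}^d a_it^i$ with $a_i\in K^{N+1}$, where $a_0\neq0$ represents
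$h(0)$ and $a_d\neq0$ represents $h(\infty)$. Let $\varpi$ be a uniformizer.
Write each nonzero $a_i$ as $\varpi^{e_i}b_i$, where $b_i\in\sO^{N+1}$ has nonzero
reduction $\bar b_i$. The lower convex hull of the points $(i,e_i)$ is a broken
line from $(0,e_0)$ to $(d,e_d)$. It therefore suffices to show, for each edge
$\epsilon$ with endpoints $(l,e_l)$ and $(m,e_m)$, $l<m$, that $\bar b_l$ and
$\bar b_m$ represent chain homotopic points of $X(\kappa)$.

Choose integers $q>0$, $r$ and $s$ such that $w_i:=qe_i+ri+s\geq0$ for all the
points $(i,e_i)$, with equality exactly for those on $\epsilon$. The ring
$\sO':=\sO[\rho]/(\rho^q-\varpi)$ is a discrete valuation ring with uniformizer
$\rho$ and the same residue field $\kappa$. The polynomial
\[
\rho^{s}H(\rho^{r}t)=\sum_{a_i\neq0}\rho^{w_i}b_it^i
\]
has coefficients in $\sO'^{\,N+1}$ and satisfies the homogeneous equations of
$X$. So does its reduction $\sum_{(i,e_i)\in\epsilon}\bar b_it^i$ modulo $\rho$.
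This reduction defines a morphism $\P^1_\kappa\to X$ whose values at $0$ and
$\infty$ are represented by its lowest and highest coefficients, $\bar b_l$ and
$\bar b_m$.
\end{proof}

\subsection{The sheaf of pointwise chain homotopy classes}

\begin{construction}
For $U\in Sm/k$, set
\[
\sP(U):=\prod_{u\in U}C(\kappa(u)),
\]
where $u$ runs through all points of $U$. For $\phi\colon V\to U$ and
$c\in\sP(U)$, let $(\phi^*c)_v$ be the image of $c_{\phi(v)}$ in $C(\kappa(v))$.

This presheaf is a sheaf. It takes disjoint unions to products, so consider a
Nisnevich cover $\phi\colon V\to U$ and a section $d\in\sP(V)$ whose two
pullbacks to $V\times_UV$ agree. For each $u\in U$ choose $\tilde u\in V$ above
$u$ with the same residue field. A section $c$ with $\phi^*c=d$ must be given by
$c_u=d_{\tilde u}$. For any $v$ above $u$, the point $(\tilde u,v)$ of
$V\times_UV$ has residue field $\kappa(v)$, and agreement at this point says that
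$(\phi^*c)_v=d_v$.

Sending $g\in X(U)$ to $([g(u)])_{u\in U}$ defines a morphism $X\to\sP$. Let
$\sR\subset\sP$ be its image sheaf.
\end{construction}

\begin{prop}
\label{proposition invariance}
The sheaf $\sR$ is $\A^1$-invariant.
\end{prop}

\begin{proof}
Let $c\in\sR(U\times\A^1)$. By the definition of $\sR$, there are a Nisnevich
cover $V\to U\times\A^1$ and a morphism $g\colon V\to X$ that induces $c|_V$. Fix
$u\in U$, and let $\eta$ be the generic point of the fibre $\A^1_{\kappa(u)}$.
As $X$ is proper, a representative of $c_\eta$ extends to a morphism
$f\colon\A^1_{\kappa(u)}\to X$. We claim that
\[
c_z=[f(z)]\quad\text{for every point }z\in\A^1_{\kappa(u)}.
\]

This holds for $z=\eta$. If $z$ is closed, choose $v\in V$ above $z$ with the
same residue field. The fibre $V_u$ is \'etale over $\A^1_{\kappa(u)}$, so
$\sO:=\sO_{V_u,v}$ is a discrete valuation ring with residue field $\kappa(z)$,
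and its fraction field $K$ contains $\kappa(\eta)$. Both $f$ and $g$ give points
of $X(\sO)$, and in $C(K)$ both represent the image of $c_\eta$. Lemma
\ref{lemma specialization} yields $[f(z)]=[g(v)]=c_z$, as claimed.

Over $\kappa(z)$, the homotopy $t\mapsto f(tz)$ joins $f(0)$ to $f(z)$. By the
claim, $c_z$ is therefore the image of $c_{(u,0)}$ in $C(\kappa(z))$. Since $u$
and $z$ are arbitrary, $c=p^*\sigma_0^*c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem fields}]
Let $\sF$ be $\sS^n(X)$ or $\piA(X)$. By Proposition \ref{proposition invariance}
and (F2), the morphism $X\to\sR$ factors through $\sF$. We obtain maps
\[
C(L)=\sS(X)(\Spec L)\longrightarrow\sF(\Spec L)\longrightarrow\sR(\Spec L)
\longrightarrow C(L),
\]
where the last one takes the component at the generic point of a smooth model of
$L$. The composite sends $[x]$ to $[x]$, so the first map is injective. It is
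surjective by (F1), because $\sS(X)\to\sF$ is an epimorphism.
\end{proof}

\section{A smooth projective counterexample to the conjecture of Asok--Morel}
\label{section example}

We use two elementary facts about the affine line over a field. Every morphism
from it to an elliptic curve is constant, and so is every morphism from it to
$\P^1$ that omits two points.

\begin{construction}
Let $E$ be an elliptic curve over $k$ with origin $e$.
\begin{itemize}
\item[(1)] Let $N$ be the blowup of $E\times\P^1$ at $(e,0)$. The fibre of
$N\to E$ over $e$ is a union $L_1\cup L_2$ of two projective lines that meet in
one rational point $o$. Choose rational points $n_i\in L_i\setminus\{o\}$.

\item[(2)] Choose a closed point $\lambda$ of $\A^1\setminus\{0,1\}$. The subsets
$F_1:=\{\lambda,\infty\}$ and $F_2:=\{0,1\}$ of $\P^1$ are disjoint, so
\[
Z:=(F_1\times L_1)\sqcup(F_2\times L_2)
\]
is a smooth closed curve in $\P^1\times N$. Let $M$ be its complement.

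\item[(3)] Let $X$ be the blowup of $E\times\P^1\times N$ along $\{e\}\times Z$,
with exceptional divisor $D$. It is a smooth projective fourfold, which we view
over the first factor $E$. The open set $X\setminus D$ contains $E\times M$, and
its fibre over $e$ is exactly $M$.

\item[(4)] For $j=0,1$, define $\xi_j\colon E\to E\times M\subset X$ by
$\xi_j(y)=(y,j,n_1)$.
\end{itemize}
\end{construction}

\begin{lem}
\label{lemma equal}
The sections $\xi_0$ and $\xi_1$ agree in $\sS^2(X)(E)$ and in $\piA(X)(E)$.
\end{lem}

\begin{proof}
The open sets $V_i:=E\times(\A^1\setminus F_i)$, $i=1,2$, cover $E\times\A^1$.
As $n_i$ lies on only one of the two lines, we have morphisms
\[
g_i\colon V_i\to E\times M\subset X,\qquad(y,x)\mapsto(y,x,n_i).
\]
The restrictions of $g_1$ to $x=0$ and $x=1$ are $\xi_0$ and $\xi_1$. Put
$W:=V_1\cap V_2$. Then $W\times(L_1\cup L_2)\subset E\times M$, and
$n_1\sim o\sim n_2$ in $L_1\cup L_2$, so $g_1|_W\sim g_2|_W$. Hence $g_1$ and
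$g_2$ glue to a section of $\sS(X)$ over $E\times\A^1$. This is a homotopy from
$\xi_0$ to $\xi_1$ in $\sS(X)$, which proves the first assertion.

For the second, let $X\to\sX$ be an $\A^1$-fibrant replacement. By (F3), the
vertices $g_1|_W$ and $g_2|_W$ lie in the same component of $\sX(W)$, and
$\sX(V_2)\to\sX(W)$ is a Kan fibration. Lifting a path, we find a vertex of
$\sX(V_2)$ that restricts to $g_1|_W$. It glues with $g_1$ to a vertex of
$\sX(E\times\A^1)$ with ends $\xi_0$ and $\xi_1$. Since $\sigma_0=\sigma_1$ in
$\sH(k)$, we get $\xi_0=\xi_1$ in $\Hom_{\sH(k)}(E,X)$.
\end{proof}

\begin{lem}
\label{lemma distinct}
The sections $\xi_0$ and $\xi_1$ are distinct in $\sS(X)(E)$.
\end{lem}

\begin{proof}
Let $U:=\Spec\sO^h_{E,e}$. Call $\xi\colon U\to X$ \emph{good} if it is a
morphism over $E$, avoids $D$, and sends the closed point into
$M\cap(\{0\}\times(L_1\cup L_2))$. Then $\xi_0|_U$ is good and $\xi_1|_U$ is not.
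By (F1), it suffices to show that if one end of a homotopy $h\colon\A^1_U\to X$
is good, then so is the other.

The composite $\A^1_U\to X\to E$ is constant along the generic fibre of
$\A^1_U\to U$, which is dense in the reduced scheme $\A^1_U$. Hence $h$ is a
morphism over $E$, and $h^{-1}(D)$ lies in the closed fibre $\A^1_k$. It is not
the whole closed fibre, since the good end avoids $D$. So all its points have
codimension $2$ in $\A^1_U$. But $h^{-1}(D)$ is locally cut out by one equation,
and Krull's principal ideal theorem forces it to be empty.

Thus $h$ restricts on the closed fibre to a morphism $h_e\colon\A^1_k\to M$. Its
composite with $M\to N\to E$ is constant, with value $e$ because one end is good.
As $\A^1_k$ is irreducible, $h_e$ lands in $\P^1\times L_i$ for a single $i$.
Since $h_e$ avoids $Z$, its first coordinate omits both points of $F_i$. This
coordinate is therefore constant, and equal to $0$. So the other end is good.
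\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem example}]
By Lemmas \ref{lemma equal} and \ref{lemma distinct}, neither $\sS(X)\to\sS^2(X)$
nor $\sS(X)\to\piA(X)$ is injective on sections over $E$. By (F4), $Sing_*(X)$ is
not $\A^1$-local.
\end{proof}

\end{document}
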